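\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{noitemsep,topsep=3pt,parsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Short Analysis of Dynamic Graph Coloring:\\ One Process for Three Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Koo showed how to maintain a $(\Delta+1)$-coloring against an oblivious adversary at $O(1)$ expected cost for each individual edge update. We give a short, self-contained proof of their theorem. We use one synchronous recoloring process on randomly ranked vertices, and show that a rank-weighted potential shrinks by a factor of $3/4$ in every step. This estimate gives their result in all three of their models:
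\begin{itemize}
\item Sequentially, every update takes $O(1)$ expected time, with no amortization.
\item In parallel, every batch takes $O(1)$ expected work per update and $O(\log^2 n)$ depth with high probability.
\item In a distributed network whose edges may change in every round, every update costs $O(1)$ expected messages and computation, and is repaired in $O(\log n)$ rounds with high probability.
\end{itemize}
The depth and round bounds each improve on theirs by a $\log\log n$ factor.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
We give a short proof that a $(\Delta+1)$-coloring of a dynamic graph can be maintained at constant expected cost per update. Throughout, the graph has $n$ vertices and starts with no edges. Its degrees never exceed a fixed, known bound $\Delta$. The adversary is \emph{oblivious}: it chooses all insertions and deletions in advance.

The result is due to Ghaffari and Koo~\cite{GK}, whose proof is the only previous one we know of. They analyze a sequential algorithm, repeat the analysis for a parallel variant, and adapt it again for a distributed simulation. We modify their algorithm so that a single analysis, of about two pages, covers all three models:
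\begin{itemize}
\item[(A)] Running our process to completion after each update gives the sequential algorithm.
\item[(B)] Running it to completion after each batch gives the parallel algorithm.
\item[(C)] Running one step of it per round gives the distributed algorithm.
\end{itemize}
The only probabilistic tools are Markov's inequality and one Chernoff bound. Below we state each result next to the work that precedes it.

\subsection{Sequential Dynamic Coloring}
Bhattacharya, Chakrabarty, Henzinger, and Nanongkai~\cite{BCHN} obtained $O(\log\Delta)$ expected amortized update time. Henzinger and Peng~\cite{HP} and Bhattacharya, Grandoni, Kulkarni, Liu, and Solomon~\cite{BGKLS} lowered the amortized bound to $O(1)$. Ghaffari and Koo~\cite{GK} then removed the amortization. Against an adaptive adversary, which we do not consider, recent algorithms achieve $\tilde O(\sqrt n)$ update time~\cite{GH,AY26}.

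\paragraph{Our Sequential Result} We reprove Theorem~1.1 of~\cite{GK}.

\begin{restatable}{theorem}{seqthm}\label{thm:seq}(\textbf{Sequential})
After $O(n)$ initialization time, a randomized algorithm can maintain an explicit proper $(\Delta+1)$-coloring against an oblivious adversary so that each individual edge insertion or deletion takes $O(1)$ expected time.
\end{restatable}

In~\cite{GK}, this statement is fed into the reduction of~\cite{BFH} to get an implicit coloring with $O(\log^2 n)$ worst-case update time with high probability. That deduction uses the theorem as a black box, so it applies here unchanged.

\subsection{Parallel Batch-Dynamic Coloring}
\paragraph{Parallel Model} Updates arrive in batches of any size and are processed on a CRCW PRAM. \emph{Work} counts all operations, and \emph{depth} is the parallel running time. Hutton and Melrod~\cite{HM} obtained $O(\log\Delta)$ expected amortized work per update with polylogarithmic depth. Ghaffari and Koo obtained $O(1)$ expected work per update with depth $O(\log^2 n\log\log n)$.

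\paragraph{Our Parallel Result} We keep their work bound and lower the depth.

\begin{restatable}{theorem}{parthm}\label{thm:par}(\textbf{Parallel})
After an initialization of $O(n)$ work and $O(1)$ depth, a randomized algorithm can maintain an explicit proper $(\Delta+1)$-coloring against an oblivious adversary so that each individual batch of $b$ insertions and deletions takes $O(b)$ expected work and, with high probability, $O(\log^2 n)$ depth.
\end{restatable}

\subsection{Distributed Batch-Dynamic Coloring}
\paragraph{Distributed Model} In the dynamic \textsf{CONGEST} model, each round begins with an arbitrary batch of updates, and each vertex is told which of its edges have changed. It may then send $O(\log n)$ bits over each current edge. Static algorithms such as~\cite{Luby,Joh} could recolor the network in $O(\log n)$ rounds, but their message count grows with the whole graph. Ghaffari and Koo achieved $O(1)$ expected messages per update, with repair in $O(\log n\log\log n)$ rounds.

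\paragraph{Our Distributed Result} We obtain their guarantees with repair in $O(\log n)$ rounds.

\begin{restatable}{theorem}{distthm}\label{thm:dist}(\textbf{Distributed})
A randomized \textsf{CONGEST} algorithm can maintain an explicit $(\Delta+1)$-coloring against an oblivious adversary, with batches arriving in arbitrary rounds, so that each update causes $O(1)$ messages and $O(1)$ total computation in expectation. Moreover:
\begin{enumerate}
\item After every round, the colored vertices induce a properly colored subgraph. Every uncolored vertex holds a \emph{token}, which is owned by an inserted edge.
\item An insertion directly creates at most two tokens, and owns them. A deletion creates none.
\item A token lasts one round. When it disappears, it may create tokens with the same owner at adjacent vertices. Tokens arise in no other way.
\item With high probability, all tokens owned by the edges of a given batch are gone $O(\log n)$ rounds after the batch arrives, whatever updates follow it.
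\end{enumerate}
\end{restatable}

\section{Method Overview}
\subsection{Previous Methods}
\paragraph{Henzinger and Peng~\cite{HP}, random ranks} Each vertex gets a random rank. A recolored vertex avoids the colors of its higher-ranked neighbors and may displace one lower-ranked neighbor. The aim is that ranks, and hence costs, halve along the resulting chain. The obstacle is that vertices on the chain share neighbors, so the ranks they see are dependent. To handle this, the algorithm marks visited neighbors and chooses between two palettes defined by medians.

\paragraph{Ghaffari and Koo~\cite{GK}, refreshes} They observe that a color drawn uniformly from a large palette need not stay unpredictable. An oblivious adversary can keep forcing a vertex to redraw until it lands on one particular color. Their remedy is to \emph{refresh} a vertex, with small probability, whenever it gains an edge or a neighbor of higher priority is recolored. They also let a new color displace any number of lower-priority neighbors, so that higher priorities never depend on lower ones.

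Their priorities are $O(\log\Delta)$ random levels, with timestamps inside a level. They bound the collision probability by backward inductions, separately for equal and unequal levels. They bound the cost of a recoloring by showing that level counts are concentrated throughout a ball around the vertex, and then solving a recurrence with two regimes. The parallel version needs a retry procedure with its own analysis, and the distributed version needs epochs.

\subsection{Our Method}
\paragraph{What we borrow} The ranks and the goal of halving them come from~\cite{HP}. From~\cite{GK} we take the refreshes, the unrestricted palette, and the outline of the collision bound: fix the higher-priority vertices, look back to the last refresh, and apply Chernoff's bound over a quadratic window of insertions. Simultaneous color trials with conflicts settled by priority are standard in distributed coloring; see~\cite{BEPS}. The binomial lower bound on palette sizes under a random order also appears in~\cite{AY25,McG}.

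\paragraph{Averaging over one rank at a time} This is the main new step. Informally, scale the ranks so that a vertex of rank $x$ has at most $x$ lower neighbors on average. When it redraws, it displaces fewer than one of them in expectation, and their mean rank is $x/2$. It also refreshes a lower neighbor of rank $y$ with probability at most $1/(4y)$, which adds at most $x/4$ to the expected total rank. So the total rank being recolored should shrink by $3/4$ per step.

To make this rigorous, we must account for what is revealed by the recoloring having reached a vertex $u$. We bound the probability of reaching $u$ by an explicit function of the ranks. If we vary the rank of one other vertex, this function is constant, and at its minimum, while that rank is below the rank of $u$. This property justifies both averages, however the neighborhoods overlap.

\paragraph{Counting draws} For the collision bound, we show that a vertex has drawn only $O(1)$ colors in expectation since its last refresh. A union bound over those draws replaces the inductions.

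\paragraph{No retries} If two neighbors draw the same color at once, the lower one is displaced in the next step, as in any other conflict. Concurrency therefore needs no separate argument. The geometric decay that bounds the work also bounds the number of rounds.

\section{Preliminaries}\label{sec:prelim}
We assume $1\le\Delta<n$ and write $[k]=\{1,\dots,k\}$. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. Words have $O(\log n)$ bits, and drawing a uniform integer from a word-sized range takes constant time.

\paragraph{Concentration} We use Chernoff's bound in this form: a binomial random variable $X$ with mean $\mu$ satisfies $\Pr[X\le\mu/2]\le e^{-\mu/8}$.

\paragraph{Dictionaries} As in~\cite{GK}, we use hash tables~\cite{GMV} that are created in $O(1)$ time and perform $k$ insertions, deletions, or lookups in $O(k)$ expected work and $O(\log n)$ depth w.h.p. Hashing only serves to save space. All our keys lie in a universe of size $O(n^2)$, so a lazily initialized array~\cite[Exercise~2.12]{AHU} gives the same bounds deterministically, with a prefix sum to register each batch of new cells.

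\paragraph{Parallel Primitives} Prefix sums on $k$ items take $O(k)$ work and $O(\log k)$ depth. Semisorting~\cite{GSSB} groups $k$ items by key in $O(k)$ expected work, and in $O(\log k)$ depth with probability $1-1/k$. If it runs longer, we switch to merge sort~\cite{Cole}, which has $O(k\log k)$ work and $O(\log k)$ depth. Grouping thus has $O(k)$ expected work and always has $O(\log k)$ depth.

\section{Definitions and Data Structures}\label{sec:ds}
At initialization, each vertex $v$ independently draws a uniform color $c_0(v)\in[\Delta+1]$ and a uniform real \emph{rank} $r(v)\in(0,\Delta)$. Ranks never change and are almost surely distinct. (Section~\ref{sec:seqproof} shows that $O(\log n)$ bits of each rank suffice.) Put
\[
h(v)=\lceil r(v)\rceil,\qquad p(v)=\frac1{4h(v)}.
\]
We direct every edge toward its lower-ranked endpoint, so $u\to v$ implies $r(u)>r(v)$.

Time proceeds in \emph{steps}. The input is a fixed sequence of graphs $G_0,G_1,\dots$ of maximum degree at most $\Delta$, where $G_0$ has no edges. Consecutive graphs may differ arbitrarily. An edge of $G_t$ is \emph{old} if it is also in $G_{t-1}$, and \emph{new} otherwise. The coloring after step $t$ is $c_t$.

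\begin{definition}
In $G_t$, let $d_t(v)$ be the out-degree of $v$, and let the \emph{slack} $s_t(v)$ be $\Delta+1$ minus its in-degree. The \emph{palette} of $v$ is $A_0(v)=[\Delta+1]$ and, for $t\ge1$,
\[
A_t(v)=[\Delta+1]\setminus\{c_{t-1}(u): u\to v\text{ in }G_t\}.
\]
\end{definition}
Since degrees are at most $\Delta$,
\begin{equation}\label{eq:slack}
|A_t(v)|\ \ge\ s_t(v)\ \ge\ d_t(v)+1.
\end{equation}

Each vertex stores the following in dictionaries.
\begin{itemize}
\item Its out-neighbors, numbered consecutively, together with the inverse numbering. When $b$ of them are deleted, the survivors among the last $b$ move into the gaps.
\item The last color received over each in-edge, and the number of in-edges holding each color.
\item The set $U$ of colors with a positive count, in the structure of the next lemma.
\end{itemize}
That structure is a dynamic form of the folklore remapping trick for sampling outside a given set.

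\begin{lemma}\label{lem:sampler}
An initially empty set $U\subsetneq[\Delta+1]$ can be maintained, with $O(1)$ initialization, so that $b$ insertions and deletions take $O(b)$ expected work and $O(\log n)$ depth w.h.p., and a uniform element of $[\Delta+1]\setminus U$ can be drawn with $O(1)$ lookups.
\end{lemma}
\begin{proof}
Let $m=|U|$. The sets $X=U\setminus[m]$ and $Y=[m]\setminus U$ have equal size, and we store a perfect matching between them. To sample, draw $i$ uniformly from $\{m+1,\dots,\Delta+1\}$. Return its partner if $i\in X$, and $i$ itself otherwise. This map is a bijection onto $[\Delta+1]\setminus U$.

After $b$ changes, only the $b$ changed colors and the at most $b$ colors between the old and new values of $m$ can enter or leave $X$ or $Y$. Discard the pairs containing any of these colors. Every unmatched element of the new $X$ or $Y$ is one of these colors or a former partner of one. List the unmatched elements on each side and pair the two lists, which have equal length. This takes $O(1)$ dictionary batches, groupings, and prefix sums, each on $O(b)$ items.
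\end{proof}

\section{Sequential Dynamic Algorithm}\label{sec:seq}
This section establishes the first theorem.
\seqthm*
We describe and analyze the process for an arbitrary sequence $G_0,G_1,\dots$, so that the later sections can use the same lemmas.

\subsection{Algorithm}
The set $S_t$ consists of the vertices that draw a new color in step $t$, and $S_0=\emptyset$. All coins and draws use independent randomness.

\begin{algorithm}[H]
\caption{$\textsc{Step}(t)$}\label{alg:step}
\begin{algorithmic}[1]
\State Each endpoint of each new edge sends an \emph{alert} to the other endpoint.
\State Each $u\in S_{t-1}$ sends an alert over each of its old out-edges.
\Statex \emph{An alert from $u$ to $v$ carries the color $c_{t-1}(u)$ if $u\to v$, and no color otherwise.}
\State For each alert it receives, $v$ tosses a coin that is heads with probability $p(v)$. The alert \emph{fires} if its coin is heads or if it carries the color $c_{t-1}(v)$.
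\State Let $S_t$ be the set of vertices at which some alert fires.
\State Each $v\in S_t$ draws $c_t(v)$ uniformly from $A_t(v)$. All other vertices keep their colors.
\end{algorithmic}
\end{algorithm}

Once the alerts have arrived, each vertex knows $c_{t-1}(u)$ for every in-neighbor $u$, so Lemma~\ref{lem:sampler} lets it draw from its palette. We charge the constant overhead of a member of $S_t$ to an alert that fired at it. The process then takes $O(1)$ expected time per edge update and per alert.

\begin{lemma}\label{lem:proper}
If $u\to v$ in $G_t$ and $c_t(u)=c_t(v)$, then $u\in S_t$. In particular, $c_t$ is proper on $G_t-S_t$.
\end{lemma}
\begin{proof}
We use induction on $t$; the case $t=0$ is vacuous. Suppose $u\notin S_t$, so that $c_t(v)=c_{t-1}(u)\notin A_t(v)$. Then $v\notin S_t$, and hence $c_{t-1}(v)=c_{t-1}(u)$. Either the edge is new, or $u\in S_{t-1}$ by induction. In both cases $u$ alerts $v$ in step $t$ and the alert fires, contradicting $v\notin S_t$.
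\end{proof}

\begin{definition}
Let $e$ be an edge inserted in step $t$. Its \emph{cascade} consists of the following sets $D_k\subseteq S_{t+k}$. The set $D_0$ contains the endpoints at which the alert sent over $e$ in step $t$ fires. The set $D_{k+1}$ contains the vertices at which, in step $t+k+1$, an alert sent over an old edge by a member of $D_k$ fires. The \emph{load} of $D_k$ is
\[
W_k=\sum_{u\in D_k}d_{t+k}(u).
\]
\end{definition}

Cascades may overlap, but by induction every redraw belongs to at least one. The old edges of step $t+k+1$ lie in $G_{t+k}$, so $D_k$ sends at most $W_k$ alerts over them. We can therefore charge all alerts to insertions in such a way that
\begin{equation}\label{eq:charge}
e\text{ is charged at most }2+\sum_{k\ge0}W_k\text{ alerts},\qquad\text{and}\qquad |D_{k+1}|\le W_k.
\end{equation}
The largest rank in $D_k$ strictly decreases with $k$, so $D_n=\emptyset$. All three theorems follow from the next lemma.

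\begin{lemma}\label{lem:main}
For every insertion and every $k\ge0$, we have $\E[W_k]=O\big((3/4)^k\big)$.
\end{lemma}

The next two subsections prove it. In both, the edge $e$ and its insertion step $t$ are fixed.

\subsection{Collision Probability}
Let $v$ be an endpoint of $e$. Let $T_v$ consist of the last $h(v)^2$ steps before $t$ in which $v$ gained an edge, or of all such steps if there are fewer. Call $v$ \emph{crowded} if $s_j(v)<h(v)/2$ for some $j\in T_v$. This event depends only on the ranks.

Given $r(v)$, the set $T_v$ is fixed, and each neighbor of $v$ is an out-neighbor independently with probability $r(v)/\Delta$. Thus $s_j(v)-1=(\Delta-\deg_{G_j}(v))+d_j(v)$ stochastically dominates a binomial variable with $\Delta$ trials and mean $r(v)$. Since $s_j(v)<h(v)/2$ implies $s_j(v)-1<r(v)/2$, Chernoff's bound and a union bound give
\begin{equation}\label{eq:crowded}
\Pr[v\text{ is crowded}\mid r(v)]\le h(v)^2\exp(-r(v)/8).
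\end{equation}

\begin{lemma}\label{lem:collision}
For every rank assignment $r$ under which $v$ is not crowded, $\Pr[v\in D_0\mid r]\le 75/h(v)$.
\end{lemma}
\begin{proof}
Write $e=\{u,v\}$ and $h=h(v)$. The coin of the alert from $u$ is heads with probability $1/(4h)$. It remains to show that, if $r(u)>r(v)$, then $c_{t-1}(v)=c_{t-1}(u)$ with probability at most $74/h$.

No vertex is influenced by the coins or draws of a lower-ranked vertex. Fix all random choices of the vertices ranked above $v$. This fixes the color $q=c_{t-1}(u)$ and all palettes of $v$. It also fixes the list of alerts that $v$ receives before step $t$, with the colors they carry. Order this list by time, breaking ties by sender. Only the coins and draws of $v$ remain relevant.

Let $\tau$ be the last step before $t$ in which a coin of $v$ is heads, with $\tau=0$ if there is none. Then $v$ draws a color in step $\tau$. Let $\ell$ be the number of alerts it receives in steps $\tau+1,\dots,t-1$. These alerts form a suffix of the list and their coins are all tails, so
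\[
\E[\ell]\le\sum_{j\ge1}(1-p(v))^j\le 4h,\qquad\text{and hence}\qquad \Pr[\ell\ge h^2]\le 4/h.
\]
Now fix an outcome of the coins with $\ell<h^2$. The coins do not depend on the draws, so each draw is still uniform on its palette given the earlier draws.

\paragraph{The palettes are large} We claim that $|A_i(v)|\ge h/2$ for $\tau\le i<t$. This is clear if $v$ has gained no edge up to step $i$. Otherwise, let $j\le i$ be the last step in which it gained one. Every later such step before $t$ comes after $\tau$ and contributes an alert to $\ell$. As $\ell<h^2$, we have $j\in T_v$. Deletions cannot reduce slack, so $|A_i(v)|\ge s_i(v)\ge s_j(v)\ge h/2$.

\paragraph{The draws are few} Each draw in steps $\tau+1,\dots,t-1$ is forced by an alert carrying the current color of $v$. Assign the draw to the first such alert of its step. Cut the $\ell$ alerts into at most $1+4\ell/h$ blocks of at most $\lceil h/4\rceil$ consecutive alerts.

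Consider a draw assigned to some block. The other alerts of that block carry fewer than $h/4$ colors, so, whatever happened earlier, the new color avoids them all with probability at least $1/2$. If it does, no further draw is assigned to the block. Each block therefore receives at most $2$ draws in expectation. Counting also the draw in step $\tau$, the expected number of draws in steps $\tau,\dots,t-1$ is at most $3+8\ell/h$.

\medskip
The color $c_{t-1}(v)$ comes from one of these draws. Each of them, given the past, equals $q$ with probability at most $2/h$. Summing over the draws and then averaging over the coins,
\[
\Pr[c_{t-1}(v)=q]\ \le\ \Pr[\ell\ge h^2]+\frac2h\Big(3+\frac{8\,\E[\ell]}h\Big)\ \le\ \frac{74}h.\qedhere
\]
\end{proof}

\subsection{Expected Cost of a Cascade}
\begin{definition}
A nonnegative function $f$ of the ranks is \emph{anchored at $u$} if the following holds for every vertex $x\ne u$: when all ranks other than $r(x)$ are fixed, every value $r(x)<r(u)$ minimizes $f$.
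\end{definition}

Functions of $r(u)$ alone are anchored at $u$. So are $1/s_i(u)$ and, for an endpoint $u$ of $e$, the indicator that $u$ is crowded, because ranking $x$ below $u$ maximizes every slack of $u$. Sums and products of functions anchored at $u$ are anchored at $u$.

\begin{lemma}\label{lem:average}
If $f$ is anchored at $u$, then for every step $i$,
\[
\text{\rm(a)}\quad \E[f\,d_i(u)]\le\E[f\,r(u)],
\qquad\qquad
\text{\rm(b)}\quad \E\Big[f\sum_{w:\,u\to w\text{ in }G_i}r(w)\Big]=\frac12\,\E[f\,d_i(u)\,r(u)].
\]
\end{lemma}
\begin{proof}
Take a neighbor $w$ of $u$ in $G_i$ and fix all ranks except $r(w)$. Let $I=\one[r(w)<r(u)]$, and let $m$ be the minimum of $f$ over $r(w)$. Then $fI=mI$. Taking expectations over $r(w)$ alone,
\[
\E[fI]=m\,\frac{r(u)}\Delta\le\frac{\E[f\,r(u)]}\Delta,
\qquad
\E[fI\,r(w)]=m\,\frac{r(u)^2}{2\Delta}=\frac12\,\E[fI\,r(u)].
\]
Average over the other ranks and sum over the at most $\Delta$ neighbors $w$.
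\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We define functions $F_k(v)$ of the ranks. Let $F_0(v)=75/h(v)+\one[v\text{ is crowded}]$ if $v$ is an endpoint of $e$, and $F_0(v)=0$ otherwise. Let
\begin{equation}\label{eq:F}
F_{k+1}(w)=\sum_{u:\,\{u,w\}\in G_{t+k}}\one[r(w)<r(u)]\;F_k(u)\Big(\frac1{s_{t+k}(u)}+p(w)\Big).
\end{equation}

\paragraph{$F_k$ bounds the cascade} We claim that $\Pr[u\in D_k\mid r]\le F_k(u)$ for all $u$. For $k=0$, this is Lemma~\ref{lem:collision}. For the induction step, fix the ranks and the history just before the draws of step $t+k$. This determines $D_k$ and all palettes of that step. Let $u\in D_k$ and $u\to w$. The color $c_{t+k}(u)$ is uniform on at least $s_{t+k}(u)$ colors. It is independent of $c_{t+k}(w)$, whether or not $w$ also draws. So an alert from $u$ to $w$ in the next step fires with probability at most $1/s_{t+k}(u)+p(w)$. A union bound over $u$ proves the claim for $k+1$.

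\paragraph{$F_k(u)$ is anchored at $u$} This holds for $k=0$ by the remarks after the definition. For the induction step, vary the rank of a vertex $x\ne w$. We check that every value $r(x)<r(w)$ minimizes every term of~\eqref{eq:F}. It makes the term $u=x$ zero. A term with $u\ne x$ and $r(u)<r(w)$ is zero regardless. In any other term, $r(x)<r(w)<r(u)$, which minimizes both $F_k(u)$ and $1/s_{t+k}(u)$, while $p(w)$ does not depend on $r(x)$.

\paragraph{The potential contracts} Define
\[
\Phi_k=\sum_u\E[F_k(u)\,r(u)].
\]
By~\eqref{eq:crowded}, we have $\Phi_0\le 2\big(75+\sup_{y>0}\,y\lceil y\rceil^2\exp(-y/8)\big)=O(1)$. Multiply~\eqref{eq:F} by $r(w)$, sum over $w$, and use $p(w)r(w)\le1/4$. With all edges, degrees, and slacks taken in $G_{t+k}$,
\begin{align*}
\Phi_{k+1}
&\le\sum_u\E\Big[\frac{F_k(u)}{s(u)}\sum_{w:\,u\to w}r(w)\Big]+\frac14\sum_u\E[F_k(u)\,d(u)]\\
&\le\frac12\sum_u\E\Big[F_k(u)\,\frac{d(u)}{s(u)}\,r(u)\Big]+\frac14\,\Phi_k
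\ \le\ \frac34\,\Phi_k.
\end{align*}
The second inequality applies Lemma~\ref{lem:average}(b) to $F_k(u)/s(u)$ and Lemma~\ref{lem:average}(a) to $F_k(u)$. The third uses $d(u)<s(u)$, from~\eqref{eq:slack}.

Finally, out-degrees are determined by the ranks. One more use of Lemma~\ref{lem:average}(a) gives
\[
\E[W_k]\le\sum_u\E[F_k(u)\,d_{t+k}(u)]\le\Phi_k\le(3/4)^k\,\Phi_0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:seq}}\label{sec:seqproof}
\begin{proof}
Initialization takes $O(1)$ time per vertex. Give each update its own step, followed by $n$ steps without updates. The resulting graph sequence is fixed in advance, so the analysis above applies. Since $D_n=\emptyset$, the set $S_t$ is empty after these steps, and the coloring is proper by Lemma~\ref{lem:proper}. The algorithm returns as soon as $S_t$ is empty, because the remaining steps do nothing.

A deletion sends no alerts. An insertion causes at most $2+\sum_k\E[W_k]=O(1)$ alerts in expectation, by~\eqref{eq:charge} and Lemma~\ref{lem:main}. The update itself and each alert take $O(1)$ expected time.
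\end{proof}

\paragraph{Finite precision} The algorithm uses the ranks only through $h(\cdot)$ and comparisons. Let each vertex store $h(v)$ and the first $\lceil(c+6)\log_2 n\rceil$ bits of the fractional part of $r(v)$, and break ties by identifier. Except with probability $n^{-c-4}$, there is no tie and the execution is the one analyzed above. If there is a tie, the vertices are still totally ordered. Hence Lemma~\ref{lem:proper} still holds, $D_n=\emptyset$, and $\sum_kW_k\le n^3$. In each of the three models, truncation thus adds $O(1)$ to the expected cost of an update and at most $n^{-c}$ to the probability of exceeding a time bound.

\section{Parallel Batch-Dynamic Algorithm}
\parthm*
\begin{proof}
All vertices initialize independently, in $O(1)$ depth. Give each batch one step, followed by $n$ steps without updates, and again return as soon as $S_t$ is empty. The coloring is then proper by Lemma~\ref{lem:proper}.

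To execute a step, group its updates by endpoint and apply them to the structures of Section~\ref{sec:ds}. List the alerts using a prefix sum over the out-degrees in $S_{t-1}$. Group the resulting changes of stored colors by recipient and color, adjust the counts, and update the samplers by Lemma~\ref{lem:sampler}. Then toss the coins, group the fired alerts by recipient to obtain $S_t$, and draw the new colors. This uses the primitives of Section~\ref{sec:prelim} in a constant number of phases. A step therefore takes $O(1)$ expected work per update and per alert, and $O(\log n)$ depth w.h.p.

By~\eqref{eq:charge} and Lemma~\ref{lem:main}, a batch of $b$ updates takes $O(b)$ expected work. The same two facts and Markov's inequality show that each of its cascades satisfies
\begin{equation}\label{eq:tail}
\Pr[D_{k+1}\ne\emptyset]\le\E[W_k]=O\big((3/4)^k\big).
\end{equation}
A batch has at most $n^2$ insertions. By a union bound, all its cascades end within $O(\log n)$ steps w.h.p., so the total depth is $O(\log^2 n)$ w.h.p.
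\end{proof}

\section{Distributed Algorithm}
\distthm*
\begin{proof}
Let $G_t$ be the network in round $t$, and run $\textsc{Step}(t)$ in that round. An alert is one $O(\log n)$-bit message containing the sender's identifier, rank, and color. The recipient ignores the color if the sender has lower rank. In particular, the two alerts on a new edge tell its endpoints how it is directed. Each edge carries at most one alert in each direction per round, and the rest of the step is local. When an edge is deleted, its endpoints erase their records of it without communicating.

Lemma~\ref{lem:main} allows the graph to change in every step. Together with~\eqref{eq:charge}, it gives $O(1)$ expected messages and computation per update.

After round $t$, each vertex outside $S_t$ outputs $c_t(v)$. Each vertex in $S_t$ reports itself uncolored and holds a token for that round. To define the owner, choose one alert that fired at the vertex. If it came over a new edge, that edge creates and owns the token. Otherwise it came from a neighbor in $S_{t-1}$, whose token creates this one and passes on its owner. Item~1 now follows from Lemma~\ref{lem:proper}, and items~2 and~3 hold by construction.

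For item~4, let $e$ be inserted in round $t$. By induction on $k$, every token it owns in round $t+k$ is held by a vertex of its set $D_k$. A cascade that becomes empty stays empty. So~\eqref{eq:tail} and a union bound over the batch complete the proof.
\end{proof}

\end{document}
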